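\documentclass[11pt]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sg}{\mathsf g}
\newcommand{\vs}{\varsigma}
\newcommand{\bl}{\bar\ell}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{High-Dimensional Martingale CLTs over Rectangles\\ without Covariance Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We bound the Gaussian approximation error over rectangles for martingale sums in $\R^d$ whose covariance is an arbitrary correlation matrix. This removes the summability condition on the correlations required by Su and Sun. For bounded increments and deterministic predictable quadratic variation $Q$, the error is at most $Cn^{-1/2}\{\log(ed)\}^{3/2}\{\log(en)\}^3$, and it vanishes uniformly if and only if $\log d=o(n^{1/3})$. This criterion appears to be new even for independent summands. We also obtain exact convergence criteria, and rates optimal up to powers of $\log n$, under conditional or marginal exponential tails and under a $q$th moment bound for every $q>2$. For $2<q\le3$ and deterministic $Q$ the rate is optimal up to constants. The matrix $Q$ may be random. Its contribution is optimal when measured in the semidefinite order. When it is measured entrywise, a gap in the power of $\log d$ remains.

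\medskip
\noindent{\bf AMS 2020 subject classification:} 60F05; 60G42; 62E17

\noindent{\bf Keywords and phrases:} martingale central limit theorem; rectangles; singular covariance; log-concavity; Fisher information.

\section{Introduction}

A martingale can choose the law of each increment after seeing where its partial sum lies relative to the faces of a rectangle. \citet{SuSun} determined how much this freedom can cost, up to powers of $\log n$, when each coordinate is strongly correlated with only boundedly many others. That proviso excludes a fixed positive equicorrelation, factor models and fine discretizations of a continuous process. We remove it.

Let $X_1,\dots,X_n$ be martingale differences in $\R^d$ for a filtration $(\mathcal F_i)_{i=0}^n$, write $\E_i=\E[\,\cdot\,|\mathcal F_i]$, and set
\[
 S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad Q=\frac1n\sum_{i=1}^n\E_{i-1}X_iX_i^\top,\qquad \Sigma=\E Q .
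\]
Our only assumption on $\Sigma$ is that $\Sigma_{jj}=1$. We write $G_A$ for a $N(0,A)$ vector, generated conditionally when $A$ is random, and $\rho(Y,Y')$ for the supremum of $|\Pp(Y\in\mathcal A)-\Pp(Y'\in\mathcal A)|$ over axis-parallel rectangles $\mathcal A$. The symbol $\|\cdot\|$ denotes the largest absolute entry of a vector, matrix or tensor, and
\[
 \ell=\log(ed),\qquad L=\log(en),\qquad \bl=\ell+L .
\]

Table~\ref{tab} lists four assumptions on the increments, each imposed for all $i,j$, with fixed $B\ge2$, $K\ge4$, $\alpha\in\{1,2\}$ and $q>2$. When $Q=\Sigma$, the largest value of $\rho(S_n,G_\Sigma)$ in each class is $1\wedge r_{n,d}$ up to a power of $L$. It tends to zero exactly under the condition in the last column.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\caption{Rates and dimension conditions for arbitrary $\Sigma$.}\label{tab}
\begin{tabular}{@{}llll@{}}
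\toprule
Class & Assumption & $r=r_{n,d}$ & Condition\\
\midrule
Bounded & $\|X_i\|\le B$ & $n^{-1/2}\ell^{3/2}$ & $\ell=o(n^{1/3})$\\
Conditional tails & $\E_{i-1}e^{(|X_{ij}|/K)^\alpha}\le2$ & $n^{-1/2}\ell^{3/2}L^{1/\alpha}$ & $\ell=o(n^{1/3}L^{-2/(3\alpha)})$\\
Marginal tails & $\E e^{(|X_{ij}|/K)^\alpha}\le2$ & $n^{-1/2}\ell^{3/2+1/\alpha}$ & $\ell=o(n^{1/(3+2/\alpha)})$\\
Moments & $\E\|X_i\|^q\le B^q$ & $(n^{1-q/2}\ell^{3q/2-1})^{1/(q+1)}$ & $\ell=o(n^{(q-2)/(3q-2)})$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Relation to earlier work.}
\citet[Theorem~2.1]{SuSun} assume
\begin{equation}\label{rows}
 \max_j\sum_k|\Sigma_{jk}|^{s_0}\le M_0
\end{equation}
for fixed $s_0,M_0$. Their upper bounds carry a factor $L^{2+3\max\{2,s_0\}}\ge L^8$, and their moment rates cover $2<q\le3$. For $Q=\Sigma$ and light tails we obtain their powers of $n$ and $\ell$ without \eqref{rows} and with a factor at most $L^4$. Other multivariate martingale bounds are in \citet{BO}, \citet{Wu} and \citet{FKS}. We know of none that gives a nearly $n^{-1/2}$ rate over rectangles for unrestricted $\Sigma$. The exponents of $n$ in the last row, and of $\delta$ below, are the scalar ones of \citet{Haeusler}; see also \citet{Joos} and \citet{Mourrat}.

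For independent summands and unrestricted covariance, \citet{GZ} obtained a nearly $n^{-1/3}$ rate, and \citet{LM} and \citet{CCKK} obtained nearly $n^{-1/2}$ rates. In the bounded case, Theorem~1 of \citet{CCKK} gives $Cn^{-1/2}\ell^{3/2}L^{1/2}$, with a refinement involving $\E\|G_\Sigma\|$. Our martingale rate has more powers of $L$ and does not supersede it. However, that bound gives convergence when $\ell^3L=o(n)$, whereas Theorem~\ref{thm:conv} needs only $\ell^3=o(n)$.

\paragraph{Proof ideas.}
We replace the increments one at a time, smoothing by the remaining covariance as in \citet{Bolthausen} and \citet{Rollin}. The test function $g$ is logistic, a choice also made by \citet{GZ} and \citet{CCKK}. Its partial derivatives $f_j$ are log-concave. Consequently its third derivative in direction $v$ is at most $C\|v\|J(v)$, where
\[
 J(v)=2I(v)+F(v),\qquad I(v)=\sum_j\frac{(D_vf_j)^2}{f_j},\qquad F(v)=-\sum_jD_v^2f_j .
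\]
The trace of the form $J$ is a smooth version of the facet sensitivity of \citet{LM}, who also use log-concavity and a variational formula for curvature. For a martingale a trace bound is not enough, because the next conditional covariance need not resemble the remaining one. The new work is to sum $I$ and $F$ along an arbitrary covariance path.

The term $I$ is the rate of change of the entropy $\sum_jf_j\log f_j$. Using this entropy directly would multiply the replacement errors by $\log f_j$. We therefore use its convex conjugate as the penalty in an infimal convolution. For $F$, we inflate the remaining covariance by a factor $\tau>1$, which gives $\sum_jf_j$ a drift proportional to $F$ at the inflated covariance. We recover $\tau=1$ by extrapolation, using a bound on all derivatives of the Gaussian measure of a dilated polyhedron.

Section~\ref{s:main} states the results. Section~\ref{s:gauss} contains the Gaussian estimates and Section~\ref{s:core} the comparison for bounded increments. Section~\ref{s:tails} treats unbounded increments, Section~\ref{s:lower} gives the lower constructions, and Section~\ref{s:proofs} completes the proofs.

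\section{Main results}\label{s:main}

Fix a class from Table~\ref{tab} and $1\le p\le\infty$, and put $\gamma=(2+1/p)^{-1}$. Let $\cD_{n,d}(\delta)$ be the supremum of $\rho(S_n,G_\Sigma)$ over arrays in the class with
\[
 \big\|\|Q-\Sigma\|\big\|_{L^p}\le\delta .
\]
Let $\cD^\circ_{n,d}(\delta)$ be the supremum over arrays in the class for which
\begin{equation}\label{loewner}
 -\Xi\Gamma\preceq Q-\Sigma\preceq\Xi\Gamma,\qquad \|\Xi\|_{L^p}\le\delta,
\end{equation}
for some deterministic correlation matrix $\Gamma$ and random $\Xi\ge0$. The choice $\Gamma=I_d$ corresponds to the operator norm. Since \eqref{loewner} implies $\|Q-\Sigma\|\le\Xi$, we have $\cD^\circ\le\cD$, with equality at $\delta=0$. Constants depend only on the parameters of the class and on $p$.

\subsection{Optimal approximation rates}

\begin{theorem}\label{thm:rates}
In each class, for all $n\ge8$, $d\ge1$ and $\delta\ge0$,
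\begin{gather}
 c\big[1\wedge\{r+(\delta\ell^2)^\gamma\}\big]\le\cD^\circ_{n,d}(\delta)\le CL^4\{r+(\delta\ell^2)^\gamma\},\label{main1}\\
 \cD_{n,d}(\delta)\le CL^4\{r+(\delta\ell^3)^\gamma\}.\label{main2}
\end{gather}
Outside the marginal class, $L^4$ can be replaced by $L^3$. In the bounded class,
\begin{equation}\label{main3}
 \cD_{n,d}(0)\le Cn^{-1/2}\ell^{1/2}(\ell+L)L^2 .
\end{equation}
\end{theorem}

\subsection{Necessary and sufficient conditions for convergence}

\begin{theorem}\label{thm:conv}
In each class, for all sequences $d_n\ge1$ and $\delta_n\ge0$,
\[
 \cD^\circ_{n,d_n}(\delta_n)\to0\quad\Longleftrightarrow\quad r_{n,d_n}\to0\ \text{ and }\ \delta_n\{\log(ed_n)\}^2\to0 .
\]
\end{theorem}

\subsection{An optimal rate when $Q=\Sigma$}

\begin{theorem}\label{thm:exact}
In the moment class with $2<q\le3$, for all $n\ge8$ and $d\ge1$,
\[
 \cD_{n,d}(0)\asymp1\wedge(n^{1-q/2}\ell^{3q/2-1})^{1/(q+1)} .
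\]
\end{theorem}

\subsection{The covariance assumption and the remaining gaps}

Under \eqref{rows}, \citet{SuSun} have $\delta\ell$ in place of $\delta\ell^2$ and $\ell^{q/2}$ in place of $\ell^{3q/2-1}$. They also show that conditional tails have the same threshold as bounded increments. Our theorems do not imply these three conclusions, and \eqref{main1} shows that all three fail once \eqref{rows} is dropped.

We leave two questions open. First, we expect \eqref{main3} to hold without the factor $L^2$, but have not proved this. One power of $L$ is needed already for $d=1$ and suitable $B$ \citep{Bolthausen}. Second, for entrywise control of $Q$, we show only that the correct power of $\ell$ multiplying $\delta$ lies between $2$ and $3$. This gap amounts to a power of $L$ when $d$ is polynomial in $n$.

\section{Gaussian estimates for a soft maximum}\label{s:gauss}

A rectangle for $x$ is an orthant for $(x,-x)$, and doubling $d$ changes $\ell$ by a bounded factor. We therefore work with orthants. Constants in this section and the next are absolute. We use Nazarov's inequality \citep{CCK17}: if $\Sigma_{jj}\ge1$ for all $j$, then $\max_j(G_{\Sigma,j}-t_j)$ has density at most $C\sqrt\ell$ for every $t\in\R^d$.

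Put $P_A\psi(y)=\E\psi(y+G_A)$. We write $D_v$ for the derivative in $y$ in direction $v$, and $\partial_U$ for the derivative in $A$ in a symmetric direction $U$. Thus $\partial_UP_A=\frac12P_A\sum_{k,l}U_{kl}\partial_k\partial_l$. This formula also defines $\partial_U$ at singular $A$.

\subsection{Log-concave weights}

Fix $h>0$ and $s\ge\max\{2h,h\log d\}$. Define functions of $x\in\R^d$ by
\[
 M=h\log\sum_je^{x_j/h},\quad \pi_j=e^{(x_j-M)/h},\quad \sigma=\frac1{1+e^{-M/s}},\quad \varphi_j=\partial_j\sigma=\frac{\sigma(1-\sigma)}s\pi_j .
\]
Then $0\le M-\max_jx_j\le s$, and
\begin{align*}
 D_u\log\varphi_j&=\frac{u_j-\pi\cdot u}h+\frac{1-2\sigma}s\,\pi\cdot u,\\
 |u|_x^2:=-D_u^2\log\varphi_j&=\Big(\frac1h-\frac{1-2\sigma}s\Big)\frac{\Var_\pi(u)}h+\frac{2\sigma(1-\sigma)}{s^2}(\pi\cdot u)^2 .
\end{align*}
In particular $|u|_x^2\ge\Var_\pi(u)/(2h^2)$, and $\varphi_j$ is log-concave.

A \emph{multiplier} $W$ is a sum of boundedly many terms $\mathsf p(\sigma)T[\pi]$. Here $\mathsf p$ is a polynomial with bounded degree and coefficients, and $T[\pi]=\sum T_{k_1\dots k_m}\pi_{k_1}\cdots\pi_{k_m}$ for a tensor of bounded order $m\ge0$. Let $\|W\|$ be the largest $\|T\|$. Let $[W]^2$ be the sum of the expressions $T[\pi]$ with all entries of $T$ squared. Regard $k_1,k_2,\dots$ as independent samples from $\pi$. From $hD_u\pi_k=\pi_k(u_k-\pi\cdot u)$, $sD_u\sigma=\sigma(1-\sigma)\pi\cdot u$ and Cauchy--Schwarz we get
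\begin{equation}\label{mult}
 |W|\le C[W],\qquad |D_uW|\le C[W]\,|u|_x,\qquad |D_u^2W|\le C\|W\|\,|u|_x^2 .
\end{equation}
The same identities give the following \emph{product rule}. Applying $hD_w$, $h^2\sum U_{kl}\partial_k\partial_l$ or $sD_{\one}$ to $W\varphi_j$ gives $W'\varphi_j$ for another multiplier $W'$. Its tensors are those of $W$ multiplied, respectively, by $w_{k_i}$, by $U_{k_ik_{i'}}$ or by $1$, where $k_0=j$ and $0\le i,i'\le m+2$.

At a point $(A,y)$ put $g=P_A\sigma$, $f_j=P_A\varphi_j=\partial_jg$, $f=\sum_jf_j$ and $\langle\psi\rangle_j=P_A(\psi\varphi_j)/f_j$. Note that $f=D_\one g$ and $|D_\one\log f|\le1/s$. Define
\begin{gather*}
 \theta_j(v)=D_v\log f_j,\qquad |v|_j^2=\theta_j(v)^2-D_v^2\log f_j,\\
 |U|_j^2=h^{-4}\Big\langle U_{jj}^2+\sum_k\pi_k(U_{jk}^2+U_{kk}^2)+\sum_{k,l}\pi_k\pi_lU_{kl}^2\Big\rangle_j,\\
 I(v)=\sum_jf_j\theta_j(v)^2,\qquad J(v)=\sum_jf_j|v|_j^2,\qquad \cZ(U)=\sum_jf_j|U|_j^2 .
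\end{gather*}
With $F(v)=-D_v^2f$ we have $J=2I+F$. By Pr\'ekopa's theorem $f_j$ is log-concave. Hence $|D_vD_wf_j|\le f_j|v|_j|w|_j$, $I\le J$ and $|F|\le J$.

The next proof uses the $L^2$ approach to Pr\'ekopa's theorem of \citet{BBN} and \citet{CFM}.

\begin{lemma}\label{lem:mult}
Let $\psi=P_A(W\varphi_j)$ for a multiplier $W$, and put $[W]_j=\langle[W]^2\rangle_j^{1/2}\le C\|W\|$. Then
\begin{equation}\label{four}
\begin{gathered}
 |\psi|\le Cf_j[W]_j,\qquad |\partial_U\psi|\le Cf_j[W]_j|U|_j,\\
 |D_v\psi|\le Cf_j[W]_j|v|_j,\qquad |D_v^2\psi|\le Cf_j\|W\|\,|v|_j^2 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{Jw}
 |w|_j\le C\|w\|/h,\qquad J(w)\le Ch^{-2}\sum_jf_jw_j^2 .
\end{equation}
Finally, if $A+U\succeq0$, moving from $(A,y)$ to $(A+U,y+w)$ changes each of $f_j$, $J(v)$ and $\cZ(U')$ by a factor at most $\exp\{C(\|w\|/h+\|U\|/h^2)\}$.
\end{lemma}

\begin{proof}
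The first two bounds in \eqref{four} follow from the product rule and Cauchy--Schwarz. For the other two, write $\psi$ as an integral over a standard normal $z$, with $x=y+A^{1/2}z$. Then $\langle\cdot\rangle_j$ is the mean under the law $\mu$ with density proportional to $\varphi_j(x)e^{-|z|^2/2}$.

Take $\phi\in C_c^\infty$ and put $u=v+A^{1/2}\nabla\phi$. In the integral for $\psi(y+tv)$ substitute $z+t\nabla\phi(z)$ for $z$. Differentiating at $t=0$ gives
\begin{equation}\label{flow}
 D_v\psi=f_j\langle W\beta+D_uW\rangle_j,\qquad D_v^2\psi=f_j\langle W(\beta^2-e)+2\beta D_uW+D_u^2W\rangle_j,
\end{equation}
where $D_u^2W$ is the Hessian of $W$ evaluated at $u$, and
\[
 \beta=\Delta\phi-z\cdot\nabla\phi+D_u\log\varphi_j,\qquad e=|\nabla\phi|^2+\|\nabla^2\phi\|_{\rm HS}^2+|u|_x^2 .
\]
Here $\beta=\mathsf L\phi+D_v\log\varphi_j$, where $\mathsf L$ is the diffusion generator symmetric in $L^2(\mu)$. For a smooth positive log-concave density, $\mathsf L(C_c^\infty)$ is dense in the centered functions of $L^2(\mu)$ \citep{CFM}. Choose a sequence of $\phi$ along which $\Var_\mu\beta\to0$. Formula \eqref{flow} with $W=1$ gives $\langle\beta\rangle_j=\theta_j(v)$ and
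\[
 \langle\beta^2+e\rangle_j=2\langle\beta^2\rangle_j-D_v^2f_j/f_j\longrightarrow|v|_j^2 .
\]
Now \eqref{mult} and \eqref{flow} prove the remaining bounds in \eqref{four}.

Taking $\phi=0$ gives $|w|_j^2\le Ch^{-2}\langle w_j^2+\sum_k\pi_kw_k^2\rangle_j$, and \eqref{Jw} follows. Along the segment in the last assertion, the derivative of $f_j$ is $P_A(W\varphi_j)$ with $\|W\|\le C(\|w\|/h+\|U\|/h^2)$. Differentiate $f_j|v|_j^2=2(D_vf_j)^2/f_j-D_v^2f_j$, apply \eqref{four}, and use Gronwall's inequality. For $\cZ(U')$, apply the product rule to its nonnegative tensors.
\end{proof}

\begin{lemma}\label{lem:unsmooth}
Suppose $\Sigma_{jj}\ge1$. Then $f(\Sigma,y)\le C\sqrt\ell$ for all $y$. If $|\E\sigma(Y-t)-g(\Sigma,-t)|\le\varepsilon$ for all $t\in\R^d$, then the orthant probabilities of $Y$ and $G_\Sigma$ differ by at most $C(\varepsilon+s\sqrt\ell)$.
\end{lemma}

\begin{proof}
The first claim follows from Nazarov's inequality and $0\le M-\max_jx_j\le s$. Fix $t$, let $T=\max_j(Y_j-t_j)$, and define $T'$ likewise from $G_\Sigma$. For an independent standard logistic $\zeta$, the same two facts show that $T+s\zeta$ and $T'+s\zeta$ have Kolmogorov distance at most $\varepsilon+Cs\sqrt\ell$. Let $\rho_0$ be the distance between $T$ and $T'$. By monotonicity, the difference of their distribution functions, taken with one fixed sign, is at least $\rho_0-Cs\sqrt\ell$ on some interval of length $4s$. Since $\Pp(|\zeta|\le2)>3/4$, we get $\rho_0/2\le\varepsilon+Cs\sqrt\ell$.
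\end{proof}

\subsection{Changing the scale of the covariance}

A superscript $\tau$ indicates evaluation at $(\tau A,y)$. We use a standard consequence of Jensen's inequality: a law whose density with respect to the standard Gaussian is at most $1/\varepsilon$ has mean $\bar z$ satisfying
\begin{equation}\label{level}
 |\bar z|^2\le2\log(1/\varepsilon).
\end{equation}

\begin{lemma}\label{lem:dom}
If $\psi$ is log-concave with values in $(0,1]$ and $\tau\ge1$, then $P_{\tau A}\psi\le(P_A\psi)^{1/\tau}$.
\end{lemma}

\begin{proof}
The function $\psi_\tau=P_{\tau A}\psi$ is log-concave, so $\partial_\tau\log\psi_\tau\le\frac12|A^{1/2}\nabla\log\psi_\tau|^2$. By \eqref{level} this is at most $\tau^{-1}\log(1/\psi_\tau)$. Hence $\tau\log(1/\psi_\tau)$ is nondecreasing.
\end{proof}

For a nonempty polyhedron $\Pi$ of dimension $k$, put
\[
 \sg_\Pi(t)=(2\pi)^{-k/2}\int_{e^t\Pi}e^{-|z|^2/2}\,d\mathcal H^k(z).
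\]

\begin{lemma}\label{lem:poly}
If $\Pi_0$ is an intersection of at most $d$ half-spaces and $N\ge1$, then
\[
 \int_{-1/8}^{1/8}|\sg_{\Pi_0}^{(N)}(t)|\,dt\le\{CN\log(d+N)\}^N .
\]
\end{lemma}

\begin{proof}
Let $z_\Pi$ be the point of $\Pi$ closest to the origin. On $\Pi$ we have $z_\Pi\cdot z\ge|z_\Pi|^2$ and $|z|^2\ge|z_\Pi|^2+|z-z_\Pi|^2$. Thus $\sg_\Pi(t)\le e^{-|z_\Pi|^2/4}$ for $|t|\le1/4$. The divergence theorem for the field $(z-e^tz_\Pi)e^{-|z|^2/2}$ on $e^t\Pi$ gives
\begin{equation}\label{div}
 \sg_\Pi'=\frac{e^t}{\sqrt{2\pi}}\sum_{\Pi'}\beta_{\Pi'}\sg_{\Pi'}-e^{2t}\int_0^\infty\sg_{\Pi(u)}\,du .
\end{equation}
Here $\Pi'$ runs over the facets, $\beta_{\Pi'}$ is the distance from $z_\Pi$ to the affine hull of $\Pi'$, and $\Pi(u)=\Pi\cap\{z_\Pi\cdot z\ge u\}$. We omit $\Pi(u)$ when it is empty or of lower dimension. The subtracted term equals $\sg_\Pi\,e^tz_\Pi\cdot\bar z$, where $\bar z$ is the Gaussian barycenter of $e^t\Pi$. Since $|e^tz_\Pi|\le|\bar z|$, an application of \eqref{level} in the affine hull bounds this term by $2\sg_\Pi\log(1/\sg_\Pi)$.

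Iterating \eqref{div} writes $\sg_{\Pi_0}^{(m)}$ as a signed mixture of functions $e^{it}\sg_\Pi$, where $0\le i\le2m$ and $\Pi$ has at most $d+m$ facets. Let $\mu_m$ be the mixing measure with all signs removed, and put $T_m=\int e^{it}\sg_\Pi\,d\mu_m$. Then $|\sg_{\Pi_0}^{(m)}|\le T_m$, and
\begin{equation}\label{Trec}
 T_{m+1}\le T_m'+4\int e^{it}\sg_\Pi\log(1/\sg_\Pi)\,d\mu_m .
\end{equation}

To control the logarithm, note that $|z_{\Pi'}|^2\ge|z_\Pi|^2+\beta_{\Pi'}^2$ and $|z_{\Pi(u)}|\ge\max\{|z_\Pi|,u/|z_\Pi|\}$. For $1/16\le c\le1/8$ and $m<N$, the terms generated by one $\Pi$ therefore contribute at most $C(d+N+|z_\Pi|^2)e^{-c|z_\Pi|^2}$ to the integral of $e^{-c|z_{\cdot}|^2}$ against $\mu_{m+1}$. We absorb the factor $|z_\Pi|^2$ by lowering $c$ by $1/(16N)$, at the cost of a factor $CN$. Induction gives
\[
 \int e^{-|z_\Pi|^2/8}\,d\mu_m\le\{C(d+N)\}^m,\qquad m\le N .
\]
These bounds also justify differentiation under the mixtures. For $x\in(0,1]$ we have $x\log(1/x)\le\lambda x+Ce^{-\lambda/4}\sqrt x$. With $\lambda=CN\log(d+N)$, \eqref{Trec} becomes $T_{m+1}\le T_m'+4\lambda T_m+1$ on $|t|\le1/4$.

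Let $\omega_m=(1-16t^2)^m$ on this interval, so that $|\omega_{m+1}'|\le8N\omega_m$. Integration by parts gives $\int\omega_{m+1}T_{m+1}\le(8N+4\lambda)\int\omega_mT_m+1$. Since $T_0\le1$ and $\omega_N\ge(3/4)^N$ on $|t|\le1/8$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:extra}
Suppose $h\ge n^{-1/2}$ and $\bl\le n$. For every sufficiently small $c_0>0$ there are finitely many $\tau_k$ and $\nu_k\ge0$, depending only on $c_0,n,d$, such that
\[
 \frac{c_0}{2\bl L^2}\le\tau_k-1\le\frac{3c_0}{\bl},\qquad\sum_k\nu_k\le9,\qquad |F(v)|\le\sum_k\nu_kJ^{\tau_k}(v)+Cn^{-8}
\]
for all $A$, $y$ and $\|v\|\le1$.
\end{lemma}

\begin{proof}
The function $z\mapsto1/(1+z^{h/s})$ is completely monotone. Hence $1-\sigma(x)$ is a probability mixture of the functions $\prod_j\exp(-\lambda e^{x_j/h})$, and so of orthant indicators. Thus $1-g(e^{2t}A,y)$ is a mixture of functions $\sg_\Pi(-t)$.

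Put $\epsilon=c_0/\bl$ and $N=\lceil L\rceil$. By Lemma~\ref{lem:poly} at order $N+1$ and Taylor's formula, $g(e^{2t}A,y)$ is within $C\bl^2(Cc_0)^N\le Cn^{-40}$ of a polynomial of degree $N$ on $[0,\epsilon]$. Now $F=-D_v^2D_\one g$ differs by at most $Cn^{-10}h^{-4}$ from the corresponding third difference quotient with step $n^{-10}$. Therefore $t\mapsto F^{\exp(2t)}(v)$ is within $Cn^{-8}$ of a polynomial of degree $N$ on $[0,\epsilon]$.

Let $t_0,\dots,t_N$ be the Chebyshev extremal points of $[\epsilon/N^2,\epsilon]$, and put $\tau_k=e^{2t_k}$. Let $\nu_k$ be the absolute values at $0$ of their Lagrange basis polynomials. Those values alternate in sign, so $\sum_k\nu_k$ is the Chebyshev polynomial of degree $N$ evaluated at $(N^2+1)/(N^2-1)$. This is at most $\{(N+1)/(N-1)\}^N\le9$. Interpolate and use $|F^\tau|\le J^\tau$.
\end{proof}

\section{Gaussian comparison along the martingale}\label{s:core}

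\begin{proposition}\label{prop:core}
Let $n\ge2$ and $a\ge n^{-1/2}$. Let $\xi_1,\dots,\xi_n$ be martingale differences with $\|\xi_i\|\le a$, and put $Q_i=\sum_{k\le i}\E_{k-1}\xi_k\xi_k^\top$. Let $R\succeq0$ be $\mathcal F_n$-measurable, and let $\Sigma\succeq0$ be any deterministic matrix with $1\le\Sigma_{jj}\le2$. For $\eta\ge0$ and $b=a+\sqrt\eta$,
\[
 \rho\Big(\sum_i\xi_i+G_R,\,G_\Sigma\Big)\le C\sqrt\ell\,\min\{b\bl L^2,\ b^{1/3}+b\bl\}+\Pp(\|Q_n+R-\Sigma\|>\eta).
\]
\end{proposition}

The two terms in the minimum come from two choices of parameters. Let $\kappa$ be a large constant and put $H=C_2\kappa b$.
\begin{itemize}
\item Setting I: $h=\kappa^3bL$, $s=\kappa^3b\bl L^2$, $\lambda=0$, and $\tau_k,\nu_k$ as in Lemma~\ref{lem:extra}.
\item Setting II: $h=\kappa^3b$, $s=b^{1/3}+2h\ell$, $\lambda=\kappa b/s^2$, and all $\nu_k=0$.
\end{itemize}
We shall fix $C_1$, $c_0$, $C_2$ and $\kappa$ in this order. Until $\kappa$ is fixed, $C$ does not depend on it. We may assume $s\le1$, since otherwise the bound to be proved is trivial. We write $\le_*$ for an inequality that holds up to an additive $O(n^{-2})$. All directions below satisfy $\|v\|,\|w\|\le h$ and $\|U\|\le h^2$. Hence $|v|_j,|U|_j\le C$, and $f,J,\cZ\le C\sqrt n$.

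\subsection{A corrected test function}

Put $\Theta_j^\tau=(f_j^\tau)^{1-1/L}f_j^{1/L}$ and $\cJ=J+\sum_k\nu_kJ^{\tau_k}$. For a symmetric matrix $Z$ with $\|Z\|\le\eta$, define
\[
 \Psi(A,Z,y)=\kappa b\sum_k\nu_k\Big\{C_1L\sum_j\Theta_j^{\tau_k}-\frac{4f^{\tau_k}}{\tau_k-1}\Big\}-\frac{h^2}b\cZ(Z).
\]
The terms in braces will pay for $F$. The last term will pay for fluctuations of the quadratic variation.

Let $t_j$ denote nonnegative numbers, varying between occurrences, with $\sum_jt_j\le Cn^{-10}$. For $\tau=\tau_k$, with constants independent of $c_0\le1$,
\begin{equation}\label{weights}
\begin{gathered}
 f_j^\tau+\Theta_j^\tau\le Cf_j+t_j,\qquad \Theta_j^\tau\le Cf_j^\tau+t_j,\qquad f_j^\tau\le C\Theta_j^\tau+t_j,\\
 \cZ^\tau(U)\le C\cZ(U)+Cn^{-10}.
\end{gathered}
\end{equation}
Indeed, $x^{1/\tau}\le C\{x+(nd)^{-11}\}$ on $(0,1]$. Lemma~\ref{lem:dom}, applied to $s\varphi_j$ and $s\varphi_j\pi_l$, gives the first and last bounds. The third follows from the first. For the second, distinguish whether $f_j\le n^{11}f_j^\tau$.

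\begin{lemma}\label{lem:der}
Let $(\Phi,\varkappa)$ be $(g,1)$ or $(\Psi,\kappa^{-2})$. Then $|\partial_j\Phi|\le C\varkappa f_j+t_j$, and
\begin{gather}
 |D_wD_v\Phi|\le_*C\varkappa\Big(\sum_jf_jw_j^2\Big)^{1/2}\cJ(v)^{1/2},\label{d2}\\
 |D_v^3\Phi|\le_*C\|v\|\cJ(v),\qquad |\partial_U\partial_{vv^\top}\Phi|\le_*Ch^{-1}\|U\|\cJ(v),\label{d3}\\
 |D_v\partial_U\Phi|\le_*Ch\{\cJ(v)\cZ(U)\}^{1/2},\qquad |\partial_U^2\Phi|\le_*Ch\cZ(U).\label{dU}
\end{gather}
Also $|\Psi|\le_*C\kappa^{-2}sf$. In Setting II the terms $t_j$ vanish.
\end{lemma}

\begin{proof}
The function $\Psi$ is a combination of the blocks $sf^{\tau_k}$ and $h\sum_j\Theta_j^{\tau_k}$, with coefficients $O(\kappa^{-2}\nu_k)$, and of $h^5\eta^{-2}\cZ(Z)$, with coefficient $O(\kappa^{-2})$. The last block is absent if $\eta=0$. Each block is at most $Csf$, up to the errors in \eqref{weights}. It suffices to prove the derivative bounds for $g$ and for each block, with $\varkappa=1$ and $\cJ=J+J^\tau$.

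Each of $g$, $sf^\tau$ and $h^5\eta^{-2}\cZ(Z)$ has the form $\Phi=P_{\tau A}\Phi_0$, possibly with $\tau=1$, where $\partial_j\Phi_0=W_j\varphi_j$ and $\|W_j\|\le C$. Thus
\[
 D_w\Phi=\sum_jw_jP_{\tau A}(W_j\varphi_j),\qquad \partial_U\Phi=\sum_jP_{\tau A}(W_j'\varphi_j).
\]
The product rule, applied to the $j$th row of $U$, gives $\|W_j'\|\le C\|U\|/h$ and $[W_j']_j^\tau\le Ch|U|_j^\tau$. Also $\partial_{vv^\top}\Phi=\frac\tau2D_v^2\Phi$. All the bounds now follow from \eqref{four}, Cauchy--Schwarz and \eqref{weights}.

A derivative of $\Theta_j^\tau$ is $\Theta_j^\tau$ times a bounded combination of products of ratios, each a derivative of $f_j$ or $f_j^\tau$ divided by that function. Put $m(v)=|v|_j+|v|_j^\tau$, and define $m(U)$ likewise. By \eqref{four} and the product rule, the five derivatives in \eqref{d2}--\eqref{dU}, applied to $\Theta_j^\tau$, are at most $C\Theta_j^\tau$ times
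\[
 m(w)m(v),\qquad \frac{\|v\|}hm(v)^2,\qquad \frac{\|U\|}{h^2}m(v)^2,\qquad m(v)m(U),\qquad m(U)^2,
\]
respectively. Sum over $j$, using \eqref{weights} and, for the first, \eqref{Jw}. The gradient bound follows from \eqref{weights} and the inequalities $\sum_j|\partial_lf_j|\le Cf_l/h$ and $\sum_l|\partial_l\log f_j|\le C/h$, which also hold with superscript $\tau$.
\end{proof}

Let $\cL_v=\frac12D_v^2-\partial_{vv^\top}$. This operator annihilates $g$ and $\cZ(Z)$.

\begin{lemma}\label{lem:drift}
In Setting I, $C_1$ and $c_0$ can be chosen so that $\cL_v\Psi\le_*\kappa b\{CI(v)-\frac12\cJ(v)\}$. In Setting II, $\cL_v\Psi=0$ and $J(v)\le4I(v)+Cs^{-2}\sum_jf_jv_j^2$.
\end{lemma}

\begin{proof}
Suppress $v$, and let $\tau=\tau_k$. Direct differentiation gives $\cL f^\tau=\frac{\tau-1}2F^\tau$ and
\[
 \cL\Theta_j^\tau=-\frac12\Big(1-\frac1L\Big)\Theta_j^\tau\Big\{\frac{(\theta_j^\tau-\theta_j)^2}L+(\tau-1)\frac{D_v^2f_j^\tau}{f_j^\tau}\Big\}.
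\]
Put $Y=\sum_j\Theta_j^\tau(\theta_j^\tau-\theta_j)^2$. By \eqref{weights}, $I^\tau\le_*C(Y+I)$. Recall that $F^\tau=J^\tau-2I^\tau$, $(\tau-1)L\le3c_0$ and $1-1/L\ge2/5$. Hence $\cL$ applied to the braces in $\Psi$ gives at most
\[
 -2J^\tau+C(Y+I)-C_1Y/5+CC_1c_0J^\tau,
\]
up to $O(n^{-2})$. For large $C_1$ and then small $c_0$, this is at most $CI-J^\tau$. Lemma~\ref{lem:extra} gives $\cJ\le_*2I+2\sum_k\nu_kJ^{\tau_k}$, which proves the first claim.

For the second, the product rule and \eqref{four} give
\[
 |F|=\Big|\sum_jv_jD_vD_\one f_j\Big|\le\frac Cs\sum_j|v_j|f_j|v|_j\le\frac J2+\frac C{s^2}\sum_jf_jv_j^2 .
\]
Insert this in $J=2I+F$.
\end{proof}

\subsection{An infimal convolution and the one-step inequality}

Fix a sign $\vs\in\{+,-\}$, and put $g^+=g$, $g^-=1-g$ and $\tilde g=g^\vs+\Psi$. With $\iota=(nd)^{-10}$, define
\[
 \mathcal P(z)=\sum_j\Big(e^{z_j/H}-\frac{\iota z_j}H\Big),\qquad \mathcal U(A,Z,x)=\min_y\big\{\tilde g(A,Z,y)+\mathcal P(\vs(x-y))\big\}.
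\]
The minimum is attained because $\tilde g$ is bounded and continuous and $\mathcal P$ is coercive. The function $\mathcal U$ is bounded and upper semicontinuous.

\begin{lemma}\label{lem:step}
Let $\xi$ be a centered random vector with $\|\xi\|\le a$ and covariance $V$. Let $\Delta$ be a centered random symmetric matrix, possibly dependent on $\xi$. Suppose $A\succeq0$, $A+\Delta\succeq0$ and $\|Z\|,\|Z+\Delta\|\le\eta$. Then
\[
 \E\,\mathcal U(A+\Delta,Z+\Delta,x+\xi-\vs\lambda\diag V)\le_*\mathcal U(A+V,Z,x).
\]
\end{lemma}

\begin{proof}
Let $y$ attain the minimum on the right, and put $z=\vs(x-y)$. Unless indicated otherwise, all quantities are evaluated at $(A,Z,y)$. Set
\[
 w_j=\vs H\theta_j(\xi),\qquad v=\xi-w .
\]
These vectors are centered, and $\sum_jf_jw_j^2=H^2I(\xi)$. Since $H/h=O(\kappa^{-2})$, \eqref{Jw} gives $\|w\|\le a$ and $\cJ(v)\le_*C\cJ(\xi)$. On the left we use the trial point $y+v-\vs\lambda\diag V$. By Lemma~\ref{lem:mult}, every move below changes $f_j$, $\cJ$ and $\cZ$ by a factor $1+O(\kappa^{-3})$. We bound the change in the objective in four parts.

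\emph{The penalty.} Its argument moves from $z$ to $z+\vs w$. The first-order condition for $y$ and Lemma~\ref{lem:der} give
\[
 e^{z_j/H}\le\iota+H|\partial_j\tilde g(A+V,Z,y)|\le\tfrac98Hf_j+t_j .
\]
Since $\theta_j(\xi)$ is centered and $O(\kappa^{-3})$,
\begin{equation}\label{part1}
 \E\mathcal P(z+\vs w)-\mathcal P(z)=\sum_je^{z_j/H}\,\E\{e^{\theta_j(\xi)}-1-\theta_j(\xi)\}\le_*\tfrac23H\,\E I(\xi).
\end{equation}

\emph{The increment.} Expand to second order in $y$ and to first order in $A$. Since $\partial_V=\E\partial_{\xi\xi^\top}$, the remainders are controlled by \eqref{d3}. This gives
\[
 \E\tilde g(A,Z,y+v)-\tilde g(A+V,Z,y)\le_*\E\{\cL_\xi\Psi-D_wD_\xi\tilde g+\tfrac12D_w^2\tilde g+Ca\cJ(\xi)\}.
\]
The choice of $w$ makes $D_wD_\xi g^\vs=HI(\xi)$. By \eqref{d2} and \eqref{Jw}, $|D_wD_\xi\Psi|\le_*Cb\cJ(\xi)$ and $|D_w^2\tilde g|\le_*CH^2h^{-1}I(\xi)$. Together with \eqref{part1}, the change so far is therefore at most
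\begin{equation}\label{part2}
 \E\{\cL_\xi\Psi-\tfrac14HI(\xi)+Cb\cJ(\xi)\}+O(n^{-2}).
\end{equation}

\emph{The covariance fluctuation.} We have $\E\partial_\Delta\tilde g(A,Z,y)=0$. By \eqref{dU}, replacing $A$ by $A+\Delta$ at $y+v$ costs at most
\begin{equation}\label{part3}
 Ch\,\E\big[\{\cJ(\xi)\cZ(\Delta)\}^{1/2}+\cZ(\Delta)\big]+O(n^{-2}).
\end{equation}
Replacing $Z$ by $Z+\Delta$ then adds $-h^2b^{-1}\{\cZ(\Delta)+2\cZ(Z,\Delta)\}$, evaluated at $(A+\Delta,y+v)$, where $\cZ(\cdot,\cdot)$ is the associated bilinear form. Now $\cZ(Z,\Delta)=\sum_jP_A(W_j\varphi_j)$ with $[W_j]_j\le C\eta h^{-2}|\Delta|_j$, and it has mean zero at $(A,y)$. By \eqref{four} and $\eta/b\le h$, its contribution is also bounded by \eqref{part3}. The other term contributes at most $-h^2(2b)^{-1}\E\cZ(\Delta)$. As $h/b\ge\kappa^3$, the total for this part is at most $Cb\,\E\cJ(\xi)+O(n^{-2})$.

\emph{The shift.} This occurs only in Setting II, where $\vs\partial_j\tilde g\ge\frac34f_j$. It contributes at most $-\frac\lambda2\sum_jf_jV_{jj}$.

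Adding the four parts bounds the change by
\[
 \E\Big\{\cL_\xi\Psi-\tfrac14HI(\xi)+Cb\cJ(\xi)-\frac\lambda2\sum_jf_j\xi_j^2\Big\}+O(n^{-2}).
\]
By Lemma~\ref{lem:drift}, the expression in braces is $\le_*0$ in both settings, once $C_2$ and then $\kappa$ are large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We first use the stopping rule of \citet[Lemma~3.3]{SuSun}. Let $\mathcal K=\{A\succeq0:\|A-\Sigma\|\le\eta\}$. Retain $\xi_i$ as long as $Q_i$ is dominated by an element of $\mathcal K$. This rule is predictable, and it discards nothing on $\{Q_n+R\in\mathcal K\}$. Off that event, redefine $R$ so that its sum with the retained covariances is the dominating element of $\mathcal K$ nearest to them in Frobenius norm. This is a Borel choice. At the cost of the probability in the statement, we may thus assume that $\bar Q=Q_n+R\in\mathcal K$ almost surely.

Pass to orthants and fix $t\in\R^d$. Put
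\[
 A_i=\E_i\bar Q-Q_i,\qquad Z_i=\E_i\bar Q-\Sigma,\qquad x_i=\sum_{k\le i}\xi_k-t-\vs\lambda\diag Q_i .
\]
Apply Lemma~\ref{lem:step} conditionally on $\mathcal F_{i-1}$, with $A=\E_{i-1}\bar Q-Q_i\succeq0$ and $\Delta=Z_i-Z_{i-1}$. Summing over $i$ gives
\[
 \E\,\mathcal U(R,Z_n,x_n)\le\E\,\mathcal U(A_0,Z_0,-t)+C/n .
\]

On the right, take the trial point with $z_j=H\log\iota$ for all $j$. Its penalty is $O(n^{-2})$. Along the segment from $\Sigma$ to $A_0$ we have $f\le C\sqrt\ell$ and $|\partial_{Z_0}g|\le C\eta h^{-1}f$, by Lemmas~\ref{lem:mult} and~\ref{lem:unsmooth}. Therefore
\[
 \mathcal U(A_0,Z_0,-t)\le_*g^\vs(\Sigma,-t)+C\sqrt\ell\,(s+H\bl).
\]

On the left, $|\Psi|\le_*sf/2$ and $|D_\one\log f|\le1/s$ give $\tilde g(A,Z,y)\ge g^\vs(A,y-\vs s\one)-O(n^{-2})$. Every summand of $\mathcal P$ is nonnegative, and a summand with $z_j\ge0$ is at least one. If all $z_j<0$, we can use the monotonicity of $g^\vs$. In either case,
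\[
 g^\vs(R,x_n-\vs s\one)\le_*\mathcal U(R,Z_n,x_n).
\]
Since $0\le(Q_n)_{jj}\le3$, the remaining shift is at most $3\lambda$. Using both signs and all $t$, we obtain the hypothesis of Lemma~\ref{lem:unsmooth} for $Y=\sum_i\xi_i+G_R$, with $\varepsilon=C\sqrt\ell\,(s+\lambda+H\bl)$. The two settings give the two terms in the minimum.
\end{proof}

\section{Proofs under tail and moment assumptions}\label{s:tails}

Put $\xi_i=X_i/\sqrt n$. In the four classes of Table~\ref{tab} let, respectively,
\begin{equation}\label{adef}
 a=Bn^{-1/2},\qquad a=CL^{1/\alpha}n^{-1/2},\qquad a=C\bl^{1/\alpha}n^{-1/2},\qquad a=r\ell^{-3/2},
\end{equation}
with $C$ large. We may assume $r\le1$. Then $\ell\le n^{1/3}$, and so $a\ge n^{-1/2}$ in every class.

\subsection{Reduction to bounded increments}

\begin{lemma}\label{lem:trunc}
There are martingale differences $\xi_i'$ with $\|\xi_i'\|\le2a$, and an $\mathcal F_n$-measurable $R\succeq0$, such that their sum $S'$ and predictable quadratic variation $Q'$ satisfy
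\[
 \|Q'+R-Q\|\le a^2\quad\text{a.s.},\qquad \Pp(\|S_n-S'-G_R\|>Ca\bl)\le Cr .
\]
\end{lemma}

\begin{proof}
The bounded case is immediate. Under marginal tails or moments, let $\xi_i'$ be $\xi_i\one_{\{\|\xi_i\|\le a\}}$ minus its conditional mean, and take $R=Q-Q'\succeq0$. Put $m=\sum_i\E[(\|\xi_i\|/a)^2\one_{\{\|\xi_i\|>a\}}]$. Then $\E\|S_n-S'\|\le2am$ and $\E\|R\|\le2a^2m$. Outside an event of probability $4m/\ell$, we thus have $\|S_n-S'\|\le a\ell$ and $\|R\|\le a^2\ell$. The latter gives $\|G_R\|\le Ca\bl$ with conditional probability at least $1-1/n$. For marginal tails, a union bound over coordinates gives $m\le C/n$. For moments, $m\le B^qn^{1-q/2}a^{-q}=B^qr\ell$.

Under conditional tails, truncate each coordinate separately at $a$, center conditionally, and take $R=0$. The remainder $X_{ij}''=\sqrt n(\xi_{ij}-\xi_{ij}')$ satisfies $\E_{i-1}[(X_{ij}'')^2e^{|X_{ij}''|/(2K)}]\le Cn^{-4}$. Hence $\|Q'-Q\|\le Cn^{-2}\le a^2$ and $\E_{i-1}e^{\pm X_{ij}''/(2K)}\le1+Cn^{-4}$. Exponential Markov and a union bound give $\|S_n-S'\|\le4K\bl/\sqrt n$ outside an event of probability $C/n$.
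\end{proof}

\subsection{A bound without additional logarithms for $2<q\le3$}

\begin{proposition}\label{prop:exact}
In the moment class with $2<q\le3$ and $Q=\Sigma$, we have $\rho(S_n,G_\Sigma)\le Cr$.
\end{proposition}

\begin{proof}
Pass to orthants, use $\xi_i'$ from Lemma~\ref{lem:trunc}, and take $h=a$ and $s=8C_3h\ell$ for a large constant $C_3$. Let $V_i$ and $V_i'$ be the conditional covariances of $\xi_i$ and $\xi_i'$, and put
\[
 m_i=h^{-q}\E_{i-1}\|\xi_i\|^q,\qquad m_i'=h^{-3}\E_{i-1}\|\xi_i'\|^3\le8\min\{1,m_i\}.
\]
Then $R_i=V_i-V_i'\succeq0$, $\|R_i\|\le2h^2m_i$ and $\|V_i'\|^2\le2h^4m_i'$. The product rule gives
\[
 |\partial_Ug|\le Ch^{-1}\|U\|f,\qquad |D_v^3g|\le Ch^{-2}\|v\|^3f,\qquad |\partial_U^2g|\le Ch^{-3}\|U\|^2f .
\]
Recall that $\vs D_\one g^\vs=f$. The first bound shows that $g^\vs(A-uR_i,y-\vs uC_3hm_i\one)$ is nonincreasing in $u$ while $A-uR_i\succeq0$. The other two, with Taylor's formula and Lemma~\ref{lem:mult}, bound the error from replacing $\xi_i'$ by a Gaussian by $Chm_i'f$. A shift of size $C_3hm_i'\le s$ absorbs this error, so for $A\succeq V_i'$,
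\[
 \E_{i-1}g^\vs(A-V_i',y+\xi_i'-\vs C_3hm_i'\one)\le g^\vs(A,y).
\]
With $\vartheta_i=C_3h\sum_{k\le i}(m_k+m_k')$, it follows that
\[
 g^\vs\Big(\Sigma-\sum_{k\le i}V_k,\ \sum_{k\le i}\xi_k'-t-\vs\vartheta_i\one\Big)
\]
is a supermartingale. Since $\E\sum_im_i\le B^qr\ell$, we have $\E(\vartheta_n+\|S_n-S'\|)\le Crh\ell$. This variable therefore exceeds $s$ with probability at most $Cr$. Lemma~\ref{lem:unsmooth} applies with $\varepsilon=C(r+s\sqrt\ell)\le Cr$.
\end{proof}

\section{Matching lower bounds}\label{s:lower}

We change the increment law when the maximum is near the boundary, following \citet{Joos}, \citet{Mourrat} and \citet{SuSun}. Strong correlations allow about $\log d$ such changes to add up. For independent summands, lower bounds with the same dimension exponents at the threshold appear in \citet{CCKK}.

\begin{proposition}\label{prop:lower}
In each class, for $n\ge8$, the lower bound in \eqref{main1} holds.
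\end{proposition}

\begin{proof}
Put $k=\min\{\lfloor n^{1/3}\rfloor,1\vee\lfloor\log_{32}d\rfloor\}$, $n_0=\lfloor n/2\rfloor$ and $n_1=\lfloor n/(2k)\rfloor\ge n/(4k)$. Let $0<\varepsilon\le1/200$ and $a=\varepsilon k^{-3/2}$. Suppose first that $d\ge32$.

\emph{The prefix.} Let $U_1,U_2,\dots$ be independent normalized sums of $n_0$ signs, and put $\bar F(x)=\Pp(U_1\ge x)$ and $x_i=i/\sqrt k$. We have $1/2\le\bar F(0)\le3/4$ and $\bar F(x_{4k})\le e^{-8k}$. So there is a first $i<4k$ with $\bar F(x_{i+1})\le\bar F(x_i)/2$, and it satisfies $\bar F(x_i)\ge16^{-k}$. Take $N=\lceil1/\bar F(x_i)\rceil\le16^k$. With probability at least an absolute $c_1>0$, exactly one of $U_1,\dots,U_N$ lies in $[x_i,x_{i+1})$ and the others lie below $x_i$.

Put $U^*=\sqrt{1-ka^2}\max_{j\le N}U_j$. By the pigeonhole principle, there is a $t$ such that $U^*\in[t-ka/5,t-ka/10]$ with probability at least $c_1\varepsilon/11$. Thin this event by an independent $\mathcal F_0$-measurable variable, to obtain an event $\mathcal T$ of probability exactly $c_1\varepsilon/11$.

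\emph{The arrays.} Index the coordinates by $j\le N$ and $\omega\in\{\pm1\}^k$, repeating coordinates to reach dimension $d$. The normalized sum will be
\[
 S_{j,\omega}=\sqrt{1-ka^2}\,U_j+\sum_{m=1}^k\omega_mY_m,\qquad\text{so that}\qquad \max S=U^*+\sum_m|Y_m| .
\]
Each $Y_m$ is accumulated over its own $n_1$ steps after the prefix, and unused steps are zero. In array~0 the steps are independent signs times $a/\sqrt{n_1}$. Arrays~1 and~2 agree with array~0 off $\mathcal T$. On $\mathcal T$ they are defined as follows.
\begin{itemize}
\item In array~1, each step is $\pm100a$ with total probability $10^{-4}/n_1$, symmetrically, and is zero otherwise.
\item In array~2, all these steps of array~0 are multiplied by one independent $\mathcal F_0$-measurable variable, equal to $100$ with probability $10^{-4}$ and to zero otherwise.
\end{itemize}
All three arrays have the same $\Sigma$, with unit diagonal. Arrays~0 and~1 have $Q=\Sigma$. Array~2 satisfies the matrix inequalities in \eqref{loewner} with $\Xi=10^4ka^2\one_{\mathcal T}$ and $\Gamma_{(j,\omega),(j',\omega')}=\omega\cdot\omega'/k$. All unnormalized increments are bounded by $3/2$, except for the jumps in array~1. These have size $100a\sqrt n$ and conditional probability at most $k/n$.

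In array~0, $\E|Y_m|\ge a/\sqrt3$ and $\E Y_m^2=a^2$. The Paley--Zygmund inequality gives $\Pp(\max S>t\mid\mathcal T)\ge(3^{-1/2}-1/5)^2>0.14$. In the other arrays, $\E[|Y_m|\mid\mathcal T]\le a/100$, so Markov's inequality bounds this probability by $0.1$. Hence, in each pair consisting of array~0 and one of the others, some array has error at least $c\varepsilon$.

If $d<32$, then $k=1$, and we take $N=1$ and only $\omega=1$. Chebyshev's inequality supplies an interval of length one for $U_1$, and symmetry halves both conditional bounds. The conclusion is unchanged.

\emph{The choice of $\varepsilon$.} If $k=\lfloor n^{1/3}\rfloor$, a small constant $\varepsilon$ makes array~1 bounded by $2$. It then belongs to every class, and we are done. Otherwise $k\asymp\ell$. Take $\varepsilon=c(1\wedge r)$ with $c$ small. In the bounded class the jumps are at most $2$. In the conditional class their contribution to the exponential moment is at most $n^{-2/3}\exp\{(Cc)^\alpha L\}\le1$. In the moment class their contribution to $\E\|X_i\|^q$ is at most
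\[
 \varepsilon\,\frac kn(100a\sqrt n)^q=100^q\varepsilon^{q+1}k^{1-3q/2}n^{q/2-1}\le1 .
\]
For the marginal class, \citet[Proposition~9.1]{SuSun} construct arrays with $Q=I_d$, tail scale $4$ and error at least $c(1\wedge n^{-1/2}\ell^{3/2+1/\alpha})$. This proves the lower bound $c(1\wedge r)$ in all four classes.

Finally, use array~2 with $\varepsilon=c\{1\wedge(\delta\ell^2)^\gamma\}$. It belongs to every class, and $\|\Xi\|_{L^p}\le10^4\varepsilon^{2+1/p}k^{-2}\le\delta$. The larger of the two lower bounds is at least half their sum.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

By Nazarov's inequality, moving a vector by at most $\varrho$ in the norm $\|\cdot\|$, outside an event of probability $\varepsilon$, changes its distance from a Gaussian with variances at least one by at most $C\varrho\sqrt\ell+\varepsilon$. We use this with Lemma~\ref{lem:trunc}, and $a$ is as in \eqref{adef}.

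\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The lower bound is Proposition~\ref{prop:lower}. Apply Proposition~\ref{prop:core} to $\xi_i'$ and $R$, with tolerance $\eta+a^2$. This gives
\[
 \rho(S_n,G_\Sigma)\le C(a+\sqrt\eta)\sqrt\ell\,\bl L^2+Cr+\Pp(\|Q-\Sigma\|>\eta).
\]
Take $\eta=(\delta\ell^3)^{2\gamma}\ell^{-3}$. The last probability is then at most $(\delta\ell^3)^\gamma$. Now $\bl\le2\ell L$, and $a\ell^{3/2}\le Cr$, except in the marginal class, where $a\ell^{3/2}\le CrL$. This proves \eqref{main2} and \eqref{main3}.

Under \eqref{loewner}, put $\varepsilon=(\delta\ell^2)^\gamma$, which we may assume is at most one. Let $\eta=\varepsilon^2\ell^{-2}$ and $\Sigma'=\Sigma+\eta\Gamma$. The event $\{0\preceq\Sigma'-Q\preceq2\eta\Gamma\}$ has probability at least $1-\varepsilon$. On it, add $\Sigma'-Q$ to $R$, and apply Proposition~\ref{prop:core} with target $\Sigma'$ and tolerance $a^2$. The additional Gaussian vector and $G_{\Sigma'}-G_\Sigma$, suitably coupled, have coordinate variances at most $2\eta$. For $u\ge0$, both have norm at most $C\sqrt{\eta(\ell+u)}$ outside an event of probability $Ce^{-u}$. Therefore
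\begin{equation}\label{final}
 \cD^\circ_{n,d}(\delta)\le C\sqrt\ell\,\min\{a\bl L^2,\ a^{1/3}+a\bl\}+Cr+C\varepsilon\sqrt{1+u}+Ce^{-u}.
\end{equation}
The first term in the minimum, with $u=L$, gives the upper bound in \eqref{main1} and its version with $L^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Necessity follows from \eqref{main1}. Conversely, suppose $r\to0$ and $\varepsilon\to0$ in \eqref{final}. In every class $a\ell^{3/2}\to0$, so $\sqrt\ell\,a^{1/3}\to0$. If $\ell\ge L$, then $a\sqrt\ell\,\bl\le2a\ell^{3/2}$. If $\ell<L$, then $a\sqrt\ell\,\bl\le2aL^{3/2}$ and $a=O(n^{-c})$ for some $c>0$. Hence the second term in the minimum, multiplied by $\sqrt\ell$, tends to zero. Let $u\to\infty$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Combine Propositions~\ref{prop:exact} and~\ref{prop:lower}.
\end{proof}

\end{document}
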